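# Offline Markov games: How knowledge of the behavior policy determines sample complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to logarithmic factors, how many episodes are needed to learn an $\varepsilon$-Nash equilibrium of a general-sum Markov game from offline data under unilateral coverage. Let the game have $m$ players, $S$ states, $A$ actions per player and horizon $H$, and let $C$ be the coverage coefficient. The answer depends on what the dataset reveals about the behavior policy. If that policy is known, or is an unknown product policy, the minimax sample complexity is $H^3SCmA/\varepsilon^2$. If only the probabilities of the recorded joint actions are logged, it rises to $H^4SCmA/\varepsilon^2$ once $m$ is at least logarithmic in the other parameters. If only trajectories are logged, it is $H^3SCmA/\varepsilon^2+H^2SCA^{m-1}/\varepsilon$. Thus, in the standard offline model, unilateral coverage does not remove the curse of multiagents. Exponentially many episodes are needed even when $S,A,H,C,\varepsilon$ are absolute constants, and even for coarse correlated equilibria. One algorithmic template attains all three rates.

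## 1 Introduction

A Markov game models several players who act repeatedly in a shared environment (Shapley, 1953). General-sum matrix games, including congestion games, are the one-step case. The usual learning target is a Nash equilibrium (NE). The main statistical obstacle is the *curse of multiagents*: $m$ players with $A$ actions each have $A^m$ joint actions.

In offline learning, the data were collected in advance by a behavior policy. For a single agent it suffices to cover one optimal policy, and the minimax rate is known (Rashidinejad et al., 2021; Li et al., 2024). For games, Cui and Du (2022a) identified the analogous condition, *unilateral coverage*, under which the data cover an NE and all single-player deviations from it. They posed two problems: to find the minimax sample complexity under this condition, and to avoid exponential dependence on the number of players.

Yan et al. (2022) settled the two-player zero-sum case. For general-sum games, bounds polynomial in $m$ are known. However, they require either that the relevant joint actions all appear in the data (Cui and Du, 2022b) or that the behavior probabilities are available (Zhang et al., 2023). To our knowledge, neither the optimal rate nor the need for such requirements was known.

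Jiang et al. (2022) showed that in congestion games, learnability depends on how much the dataset records about rewards. We ask a parallel question for general Markov games, where all rewards are recorded and what varies is the information about the behavior policy:

> *How many episodes are needed to learn an NE under unilateral coverage, and what must the dataset record to avoid the curse of multiagents?*

### 1.1 Main Contributions

We prove matching upper and lower bounds for three types of feedback.

| Feedback | Minimax number of episodes | Theorems |
|---|---|---|
| Policy-level, or unknown product behavior policy | $\widetilde\Theta(H^3SCmA/\varepsilon^2)$ | 2, 3 |
| Propensity-level, $m\gtrsim\log(H^2SC/\varepsilon)$ | $\widetilde\Theta(H^4SCmA/\varepsilon^2)$ | 4, 5 |
| Action-level | $\widetilde\Theta(H^3SCmA/\varepsilon^2+H^2SCA^{m-1}/\varepsilon)$ | 2, 6, 7 |

**Table 1.** $\widetilde\Theta$ hides powers of the logarithm of the displayed quantity. In the last row these include powers of $m\log A$. The upper bounds hold for all parameters. The lower bounds hold for $S,A,H\ge4$ when $C/(mA)$ and $H/\varepsilon$ exceed such logarithmic factors.

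**1. The minimax rate for general-sum games.** The bound of Cui and Du (2022b) is of order $H^4S^2C\sum_iA_i/\varepsilon^2$, apart from logarithms and factors of $m$, and its burn-in cost can be exponential in $m$. For known or product behavior policies, we remove the burn-in and a factor $HS$, and show that the result is optimal.

**2. The curse of multiagents persists under unilateral coverage.** If the behavior policy is unknown and may be correlated, no algorithm has sample complexity polynomial in $m,S,A,H,C,1/\varepsilon$. We identify the exponential term as $H^2SCA^{m-1}/\varepsilon$.

**3. Logging propensities is weaker than knowing the policy.** Propensities remove the exponential term. They do not reveal which joint actions the behavior policy never plays, and this costs a factor $H$.

### 1.2 Motivating Examples

**Example 1 (Policy-level feedback).** A fleet operator dispatches vehicles with a randomized rule and keeps the software. The probability of any joint dispatch can be recomputed later.

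**Example 2 (Propensity-level feedback).** An advertising platform logs the probability of each joint placement it makes. The model that produced the placements is later discarded, so the probabilities of other placements are lost.

**Example 3 (Action-level feedback).** A regulator observes the decisions and profits of several firms. The firms may correlate their decisions through shared signals that the regulator does not see.

### 1.3 Related Work

**Offline Games.** Our algorithm minimizes the surrogate gap of Cui and Du (2022b), which Jiang et al. (2022) also use. The general-sum guarantee of Cui and Du involves an empirical coverage coefficient. Passing to the population coefficient takes about $1/p_{\min}$ episodes, where $p_{\min}$ is the smallest positive probability of a state and joint action. Theorem 6 is consistent with their result and shows that an exponential cost is unavoidable.

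Zhang et al. (2023) recover a similar tabular rate using importance sampling and confidence sets of value functions, building on Xie et al. (2021). Zhan et al. (2024) observe that $C$ itself can be exponential in $m$ and exploit structure in the rewards. Our exponential bound holds with $C$ constant. Chen and Zhang (2026) study KL regularization under a different coverage condition. With online interaction, coarse correlated equilibria can be learned from polynomially many samples (Jin et al., 2021; Song et al., 2021).

**Off-Policy Evaluation.** Robins and Ritov (1997) showed that knowing propensities matters in high dimensions. Ma et al. (2021) separate known from unknown behavior policies for evaluating a given bandit policy. Our action-level lower bound adapts the moment-matching method used there and by Wu and Yang (2019). Sachdeva et al. (2020) study behavior policies with deficient support. Our upper bounds combine three existing ideas: clipped importance weights with a correction for lost mass (Bottou et al., 2013), weighted tests of Bellman residuals (Zanette and Wainwright, 2022), and a total variance argument (Azar et al., 2013).

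## 2 Preliminary

### 2.1 Markov Game

**General-Sum Markov Game.** There are $m\ge2$ players, $S$ states, $H$ steps and a fixed initial state $s_1$. Player $i$ has $A_i$ actions. We write
$$A_\Sigma=\sum_iA_i,\qquad K=\max_i\prod_{j\ne i}A_j.$$
At step $h$, given a state $s$ and a joint action $a$, an unknown kernel draws a reward vector $r\in[0,1]^m$ and a next state $s'$.

All policies are Markov. A policy is a *product* policy if $\pi_h(a|s)=\prod_i\pi_{i,h}(a_i|s)$. Let $d_h^\pi$ be the law of $(s_h,a_h)$ under $\pi$, and let $V_i^\pi$ be the expected total reward of player $i$. With $\pi_{-i}$ denoting the marginal policy of the other players, define
$$\mathrm{Gap}(\pi)=\max_i\max_{\pi_i'}\big[V_i^{\pi_i',\pi_{-i}}-V_i^\pi\big].$$
The inner maximum is attained by a deterministic policy. A policy with gap at most $\varepsilon$ is an $\varepsilon$-coarse correlated equilibrium. If it is also a product policy, it is an $\varepsilon$-NE.

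### 2.2 Offline Markov Game

**Dataset.** The dataset $\mathcal D$ consists of $n$ independent episodes of a behavior policy $\rho$, which need not be a product policy. Let $\mu_h=d_h^\rho$. We consider three types of feedback.

- **Policy-level feedback:** the learner receives $\mathcal D$ and $\rho$.
- **Propensity-level feedback:** each recorded step $(h,s,a)$ comes with the number $\rho_h(a|s)$.
- **Action-level feedback:** the learner receives only $\mathcal D$.

The *decentralized setting* is action-level feedback with the promise that $\rho$ is a product policy.

**Definition 1** (Cui and Du, 2022b). With the convention $0/0=0$, the unilateral coefficient of a product policy $\pi$ is
$$C(\pi)=\max_{h,i,\pi_i',s,a}\frac{d_h^{\pi_i',\pi_{-i}}(s,a)}{\mu_h(s,a)}.$$

**Assumption 1.** Some NE $\pi^*$ satisfies $C(\pi^*)\le C$.

For each feedback type, let $n^*(\varepsilon)$ be the least $n$ for which some algorithm outputs a product policy with expected gap at most $\varepsilon$ on every instance that has the given $m,S,H$, has all $A_i=A$, and satisfies Assumption 1. Our upper bounds hold with probability $1-\delta$. They bound $n^*(\varepsilon)$ on taking $\delta=\varepsilon/(2H)$.

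**Surrogate Minimization.** For a large absolute constant $c_0$, set
$$\iota=\log\frac{2nSHA_\Sigma}{\delta},\qquad \eta=\frac{c_0SA_\Sigma\iota}{n},\qquad \tau=\frac1{nSH^2A_\Sigma^2}.$$
Let $\widehat\mu_h$ and $\widehat{\mathbb E}_h$ be the empirical distribution and empirical average at step $h$. Define a reference distribution by
$$q_h(s,a)=\begin{cases}\widehat\mu_h(s)\rho_h(a|s)&\text{policy- or propensity-level},\\ \widehat\mu_h(s)\prod_i\widehat\mu_h(a_i|s)&\text{decentralized},\\ \widehat\mu_h(s,a)&\text{action-level}.\end{cases}$$

Let $\Pi$ be the set of product policies whose probabilities $\pi_{i,h}(a_i|s)$ are multiples of $\tau$. A *candidate* is a sequence $V=(V_1,\dots,V_{H+1})$ of functions on states with $V_h(s)\in[0,H-h+1]\cap\tau\mathbb Z$.

A *test* is a tuple $t=(\nu,h,u,c)$ with $\nu\in\Pi$, $h\in[H]$, $c\in[n]$, $u\in(\tau\mathbb Z)^S$ and $\|u\|_1\le1$. Its clipped weight and lost mass are
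$$w_t(s,a)=\operatorname{sign}(u(s))\min\Big\{\frac{|u(s)|\nu_h(a|s)}{q_h(s,a)},\,c\Big\},\qquad M_t=\sum_{s,a}\big(|u(s)|\nu_h(a|s)-cq_h(s,a)\big)_+,$$
with $w_t=0$ where $q_h=0$.

**Definition 2.** A family $(b_t)$ is a *bonus term* if $b_t\ge M_t$ for every test $t$.

For a player $i$ and a candidate $V$, put
$$\xi_h=r_i+V_{h+1}(s')-V_h(s),\qquad \psi(x)=x-6x^2,\qquad \lambda_c=\min\Big\{\sqrt{\frac{\eta}{cH}},\frac1{48cH}\Big\}.$$
We call $V$ *plausible for $(i,\nu)$* if every test $t=(\nu,h,u,c)$ satisfies
$$\widehat{\mathbb E}_h\,\psi(\lambda_cw_t\xi_h)\le\lambda_c(Hb_t+\tau)+\eta.\tag{1}$$

**Algorithm 1 (Surrogate Minimization with Residual Tests).**

1. Compute the weights $w_t$ at the data points, and a bonus term $b$.
2. For each $i$ and $\nu\in\Pi$, let $\overline V_i^\nu$ and $\underline V_i^\nu$ be the largest and smallest $V_1(s_1)$ over candidates plausible for $(i,\nu)$. If there is no such candidate, return any product policy.
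3. Return a policy $\pi^{\rm output}\in\Pi$ minimizing $\max_{i,\pi_i'}\big[\overline V_i^{\pi_i',\pi_{-i}}-\underline V_i^\pi\big]$, where $\pi_i'$ ranges over deterministic policies.

The algorithm does not use $C$. For a product policy $\pi$ with $C(\pi)\le C$, let $\tilde\pi\in\Pi$ be its rounding from Lemma 5. Call a test $(\nu,h,u,c)$ *relevant* if $\nu$ is $\tilde\pi$ or a deterministic unilateral deviation from it, $c=\lceil6C\rceil$, and $|u(s)|\le d_h^\nu(s)$ for all $s$.

**Theorem 1.** With probability at least $1-\delta/2$, for every bonus term and every product policy $\pi$ with $C(\pi)\le C\le n/7$,
$$\mathrm{Gap}(\pi^{\rm output})\le\mathrm{Gap}(\pi)+O\Big(\sqrt{H^3C\eta}+H^2\max_{t\text{ relevant}}b_t\Big).$$

The proof is in Appendix A. Each test pools all states, so the union bound over value functions is paid once instead of once per state. This saves a factor $S$. Each test also involves a single step and is normalized by its own second moment. This saves a factor $H$.

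### 2.3 Inspection Games

All our hard instances have the following form. Player 1 may inspect the other players or pass. In the covered NE she passes, because the others mix in a way that makes inspection unprofitable. The learner will be unable to find such a mixture.

Assume $S,A,H\ge4$ and let $T=\lfloor(H-1)/2\rfloor\ge H/4$. The states are $s_1$, an absorbing state $\bot$, and $S-2$ checkpoints. A *site* is a pair $(h,s)$ with $2\le h\le T+1$ and $s$ a checkpoint.

- At a site, joint action $a$ leads to $\bot$ with a site-dependent probability $\ell(a)$. There is no other way to enter $\bot$.
- Player 1 *inspects* if $a_1=1$. Otherwise she *passes*, and $\ell(a)$ equals a constant $v$.
- Given that the next state is not $\bot$, it is a uniform checkpoint with probability $p$ and is $s_1$ otherwise.
- In steps $T+2,\dots,2T+1$, player 1 earns 1 at $\bot$, and player 2 earns 1 in every other state. All other rewards are zero unless stated.
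- Away from the sites, $\rho$ and a designated product policy $\pi^*$ are uniform.

We always take $pTv\le1/10$. We use three conditions, each imposed at every site.

- **(I1)** Under $\pi^*$ player 1 passes, and $\mathbb E_{a_{-1}\sim\pi^*}\ell(1,a_{-1})\le v$.
- **(I2)** Some action of player 2 gives $\ell\le v$ whatever the others do.
- **(I3)** Under $\rho$ player 1 passes with probability at least $1/2$, and $\ell\le5v$ on the support of $\rho$.

Let $C_{\rm site}$ be the largest ratio $\nu_h(a|s)/\rho_h(a|s)$ over sites, joint actions and unilateral deviations $\nu$ from $\pi^*$.

**Lemma 1.** Under (I1) and (I3), neither player 1 nor player 2 gains by deviating from $\pi^*$, and $C(\pi^*)\le4\max\{A,C_{\rm site}\}$.

*Proof.* Under any unilateral deviation, the mean of $\ell$ at each site is at most $v$, with equality if player 1 passes. This proves the first claim.

Under $\rho$, the mean of $\ell$ at each site lies in $[v/2,5v]$, so $\bot$ is avoided with probability at least $1-5pTv\ge1/2$. Given that the state is not $\bot$, its law does not depend on the policy. After $j$ steps containing sites, $\bot$ has probability at most $jpv$ under a deviation and at least $jpv/4$ under $\rho$. All state ratios are therefore at most 4. Away from the sites, the action ratios are at most $A$. ∎

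**Lemma 2.** Suppose the pairs $(\ell,\rho)$ of the different sites are drawn independently from a prior, and (I2) always holds. Let $\tilde\ell$ be the posterior mean of $\ell$ given the learner's input. Suppose the output $\pi$, which may be correlated, satisfies
$$\operatorname*{avg}_{\rm sites}\ \mathbb E_{a_{-1}\sim\pi}\tilde\ell(1,a_{-1})\ge v+g\qquad\text{for some }g\in[0,v].$$
Then the posterior mean of $\mathrm{Gap}(\pi)$ is at least $pgT^2/4$.

*Proof.* We condition also on the learner's internal randomness. The likelihood factors over sites, so the sites are independent under the posterior.

If player 1 deviates to always inspecting, independence and the AM–GM inequality show that the posterior probability of avoiding $\bot$ is at most $(1-p(v+g))^T$. If player 2 deviates to the actions in (I2), then $\bot$ is avoided with probability at least $(1-pv)^T$.

Since $V_1^\pi+V_2^\pi=T$, the two gains have total posterior mean at least
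$$T\big[(1-pv)^T-(1-p(v+g))^T\big]\ge pgT^2(1-2pTv)\ge pgT^2/2.$$
The gap is at least half the sum of the two gains. ∎

Below, $c_1>0$ denotes a sufficiently small absolute constant, which may differ between theorems.

## 3 Offline Markov Game with Policy-level Feedback

### 3.1 Impossibility Result

**Theorem 2.** Let $S,A,H\ge4$, $C\ge40mA$, $L=\log(8HSmA)$ and $\varepsilon\le c_1H/L$. With policy-level feedback, even when $\rho$ is a product policy,
$$n^*(\varepsilon)\ge\frac{c_1H^3SCmA}{\varepsilon^2L}.$$

*Proof.* The first two steps allow any $k$ with $m/4\le k\le m-1$, for reuse in Section 4.

*Step 1: arms.* Players $2,\dots,k+1$ are *selectors*. Each has $B=\lfloor(A-1)/2\rfloor$ disjoint pairs of actions called *arms*. Her remaining one or two actions are blank. Independently for each site and pair, a fair coin makes one arm good and the other bad. The *selected* arm is the one played by the lowest-numbered selector who does not play a blank, if there is one.

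Define two product policies at each site.

- Under $\rho^0$, player 1 inspects with probability $\alpha=16/C$. Each selector plays each arm with probability $1/(4kB)$.
- Under $\pi^*$, player 1 passes. Each selector plays each good arm with probability $1/(4kB)$ and never plays a bad arm.

The remaining probability is spread uniformly over passing or blank actions. Under $\pi^*$, an arm is selected with probability $1-(1-\frac1{4k})^k>1/5$.

Every individual action has probability at least $\alpha$ under $\rho^0$. In the ratio of a unilateral deviation to $\rho^0$, the deviator therefore contributes at most $1/\alpha$. Player 1, if she does not deviate, contributes at most 2. The non-deviating selectors together contribute at most $(1-\frac1{2k})^{-k}\le2$. Hence $C_{\rm site}\le4/\alpha=C/4$.

*Step 2: visits.* An episode *visits* a pair if it reaches the site, player 1 inspects, and an arm of the pair is selected. This has probability at most
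$$\theta=\frac{p\alpha}{2kB(S-2)}=O\Big(\frac{p}{SCmA}\Big).$$
Suppose each pair has a statistic $W$ that is a sum of $n$ terms in $\{-1,0,1\}$, one per episode. Suppose that, given the instance, the terms are i.i.d., vanish unless the pair is visited, and have mean at most $2\Delta\theta$ in absolute value.

By Bernstein's inequality and a union bound over at most $HSmA$ pairs, with probability at least $3/4$ all pairs satisfy $|W|\le2n\theta\Delta+\sqrt{2n\theta L}+2L$. If $n\theta\Delta^2L$ and $\Delta L$ are below a small constant, this gives
$$\Delta|W|\le1/400\quad\text{for all pairs}.\tag{2}$$

*Step 3: the instance.* Take
$$k=m-1,\qquad \rho=\rho^0,\qquad p=\frac1{10T},\qquad \Delta=\frac{1000\varepsilon}T,\qquad v=\frac12-\frac\Delta5.$$
Under inspection, let $\ell$ equal $\frac12-\Delta$ if a good arm is selected, $\frac12+\Delta$ if a bad arm is selected, and $\frac12$ otherwise. Conditions (I1) and (I3) hold. Condition (I2) holds because player 2 can select one of her own good arms. Lemma 1 gives Assumption 1.

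The policy $\rho$ reveals nothing about the coins. The posterior log-odds of a pair's coin equal $W\log\frac{1+2\Delta}{1-2\Delta}$, where each visit contributes $\pm1$ to $W$ with conditional mean $\pm2\Delta$.

If $n$ is below the stated bound, then $n\theta\Delta^2L=O(c_1)$ and $\Delta L=O(c_1)$. So (2) holds with probability at least $3/4$. On that event all log-odds are at most $8\Delta|W|\le1/50$ in absolute value. Hence, for every $a_{-1}$,
$$\tilde\ell(1,a_{-1})\ge\tfrac12-\tfrac\Delta{100}\ge v+\tfrac\Delta{10}.$$
By Lemma 2, the expected gap under the prior is at least $\frac34\cdot\frac{T\Delta}{400}>\varepsilon$. ∎

**Remark 1.** Every product policy has $C(\pi)\ge A$, and Theorem 2 extends to all $C\ge16A$. Replace one checkpoint by a bypass state. In steps $2,\dots,T+1$ it leads to $\bot$ with probability $pv$, and otherwise it persists. At step 1, action $a_1=1$ starts the game above and all other actions of player 1 lead to the bypass. Let $\rho$ choose $a_1=1$ with probability $1/2$ and let $\pi^*$ never choose it, with the remaining probability spread uniformly. Only deviations of player 1 now reach a site. Their action ratios there are at most $2\max\{1/\alpha,2A\}\le C/4$, and all state ratios are still at most 4. The rest of the proof is unchanged, with player 1's deviation starting with $a_1=1$.

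### 3.2 Solution via Exact Lost Mass

With policy-level feedback, and in the decentralized setting, the learner knows all of $q_h$. It can therefore take $b_t=M_t$.

**Theorem 3.** In these two settings, under Assumption 1, with probability at least $1-\delta$,
$$\mathrm{Gap}(\pi^{\rm output})=O\Big(\sqrt{H^3SCA_\Sigma\iota/n}\Big).$$

On relevant tests, the lost mass is controlled by a squared Hellinger distance and decays as $1/n$. The proof is in Appendix B.

## 4 Offline Markov Game with Propensity-level Feedback

### 4.1 Impossibility Result

We now hide a bad outcome on a fraction $\Delta$ of joint actions that $\rho$ never plays. Detecting their absence takes about $\Delta^{-2}$ visits. Overlooking it costs about $H\Delta$ per step, so $\Delta$ can be as small as $\varepsilon/H^2$.

**Theorem 4.** Assume the conditions of Theorem 2 and $m\ge c_1^{-1}\log(H^2SC/\varepsilon)$. With propensity-level feedback,
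$$n^*(\varepsilon)\ge\frac{c_1H^4SCmA}{\varepsilon^2L}.$$

*Proof. Step 1: the instance.* Let $J=2\lfloor m/4\rfloor$, $k=m-1-J$ and $p=1$. Let $\Delta\in(200\varepsilon/T^2,400\varepsilon/T^2]$ be a power of $1/2$, and let $v=2\Delta/5$. For small $c_1$ we have $T\Delta\le1/4$.

Use the selectors of Section 3, and call the last $J$ players *mixers*. The bit of mixer $j$ is $\mathbf 1\{a_j=1\}$. Under both $\rho^0$ and $\pi^*$ at a site, she plays action 1 with probability $1/2$ and is otherwise uniform. The bound $C_{\rm site}\le C/4$ for $\rho^0$ is unaffected.

Each mixer is matched with a partner. At a site, one partner earns 1 if their bits agree, and the other earns 1 if they differ. Everywhere else both earn $1/2$. The *label* of a joint action is its vector of $J$ bits, which takes $Y=2^J$ values.

Let $n$ be below the stated bound, so $n\le(H^2SC/\varepsilon)^2$. By the assumption on $m$,
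$$\Delta Y\text{ is a positive integer},\qquad Tn^2\le Y/4,\qquad n(3/4)^J\le0.02.$$
Give each bad arm at each site an independent uniformly random set of $\Delta Y$ labels, called its *hole*. Under inspection, set
$$\ell=\begin{cases}1&\text{if a bad arm is selected and the label lies in its hole},\\ \Delta/2&\text{if no arm is selected},\\ 0&\text{otherwise}.\end{cases}$$

Obtain $\rho$ from $\rho^0$ by deleting the joint actions with $\ell=1$, and dividing by $1-\Delta/2$ the probability of every other joint action that inspects and selects an arm. The two arms of a pair are selected equally often under $\rho^0$, so each pair keeps its total mass. On the support of $\rho$, the propensity and the value of $\ell$ are fixed functions of the joint action. They therefore give the learner no additional information.

Conditions (I1)–(I3) hold. A deleted joint action needs both an inspection and a bad arm, so no unilateral deviation reaches it. Elsewhere $\rho\ge\rho^0$, and hence $C_{\rm site}\le C/4$. A mixer who deviates from $\pi^*$ does not affect the transitions and still faces a uniform bit, so she gains nothing. Lemma 1 gives Assumption 1.

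*Step 2: the posterior.* Let $N_1,N_2$ count the visits to the two arms of a pair, and put $W=N_1-N_2$. Each episode contributes a term whose mean is at most $\theta\Delta$ in absolute value. Also $n\theta\Delta^2L=O(c_1)$ and $\Delta L=O(c_1)$. So (2) holds with probability at least $3/4$.

Each label has probability at most $2/Y$ under $\rho$ at a site. Thus some label repeats at some site with probability at most $Tn^2/Y\le1/4$. We work on the event, of probability at least $1/2$, that (2) holds and no label repeats.

The likelihood is the same for all instances whose holes avoid the observations. So the posterior probability that arm $j$ of a pair is bad is proportional to $\binom{Y-N_j}{\Delta Y}$. Increasing $N_j$ by one multiplies this number by
$$1-\frac{\Delta Y}{Y-N_j}\in[1-2\Delta,1].$$
The log-odds are thus at most $4\Delta|W|\le1/100$ in absolute value, and each arm is bad with posterior probability at least $0.49$.

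Given that an arm is bad, a label not observed with it lies in its hole with probability $\Delta Y/(Y-N_j)\in[\Delta,2\Delta]$. It follows that $\tilde\ell\le2\Delta$ everywhere, and that $\tilde\ell(1,a_{-1})\ge0.49\Delta$ whenever the label was not observed at that site.

*Step 3: the gap.* Define the bias of a mixer at a site as $\beta=|2\Pr(\text{bit}=1)-1|$ under the output policy. Let $\bar\beta$ be its average over mixers and sites.

Suppose first that $\bar\beta\le1/100$. At a fraction at least $0.98$ of the sites, the average bias is at most $1/2$. At such a site every label has probability at most $(3/4)^J$ by AM–GM, so the observed labels have total probability at most $0.02$. The average in Lemma 2 is then at least $0.98^2\cdot0.49\Delta\ge v+\Delta/20$. The posterior mean gap is at least $T^2\Delta/80$.

Suppose instead that $\bar\beta>1/100$. Let a mixer deviate by best responding to her partner's bit at every site, where she then earns $(1+\beta_{\rm partner})/2$. Under this deviation, the posterior probability of avoiding $\bot$ is at least $(1-2\Delta)^T\ge1/2$. Under the output policy, the mixers' values average $H/2$. Their average gain therefore has posterior mean at least $T\bar\beta/4\ge T/400\ge T^2\Delta/100$.

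Combining the cases, the expected gap is at least $T^2\Delta/200>\varepsilon$. ∎

### 4.2 Solution via Estimated Lost Mass

The learner can evaluate $w_t$ at the data points but cannot compute $M_t$. Since $M_t=\|u\|_1-\mathbb E_{q_h}|w_t|$, we take
$$b_t=\|u\|_1-\widehat{\mathbb E}_h|w_t|+\omega_c,\qquad\omega_c=4\sqrt{c\eta}+c\eta.$$

**Theorem 5.** With propensity-level feedback, under Assumption 1, with probability at least $1-\delta$,
$$\mathrm{Gap}(\pi^{\rm output})=O\Big(\sqrt{H^4SCA_\Sigma\iota/n}\Big).$$

The proof is in Appendix C.

## 5 Offline Markov Game with Action-level Feedback

### 5.1 Impossibility Result

Without propensities, the probability of playing a joint action can be correlated with its outcome. We choose this correlation so that it cancels the signal unless some joint actions are seen many times.

**Theorem 6.** With action-level feedback, the following hold.

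**(a)** Let $S,A,H\ge4$, $L=\lceil\log_2(4HSA^m)\rceil$, $C\ge\max\{40mA,16L^2\}$ and $\varepsilon\le c_1H/L^3$. Then
$$n^*(\varepsilon)\ge\frac{c_1H^2SCA^{m-1}}{\varepsilon L^5}.$$

**(b)** Let $S=A=H=4$ and $C=320$. There is an absolute constant $\varepsilon_0>0$ such that $n^*(\varepsilon_0)>2^{m-3}$ for all large $m$.

*Proof.* Steps 1–3 apply to any integer $L\ge2$, any $C\ge\max\{80A,16L^2\}$ and any $p\le1/(5T)$.

*Step 1: matching moments.* Draw $j\in[L]$ with probability proportional to $\binom{2L}{L+j}$. Put $x=j^2/(2L^2)$ and $\sigma=(-1)^{j+1}$. The $2L$-th finite difference of a polynomial of degree less than $2L$ vanishes. So for every polynomial $R$ of degree less than $L$,
$$\sum_{j=-L}^L(-1)^j\binom{2L}{L+j}R\Big(\frac{j^2}{2L^2}\Big)=0.$$
Separating the term $j=0$ gives
$$\mathbb E[\sigma R(x)]=\gamma R(0),\qquad\gamma=\frac{\binom{2L}L}{4^L-\binom{2L}L}\in\Big[\frac1{2L},1\Big].\tag{3}$$
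Set
$$\Delta=\frac\gamma{32L},\qquad v=\frac12-\frac{\Delta\gamma}4,\qquad g=\frac{\Delta\gamma}8\ge\frac1{1024L^3}.$$

*Step 2: the instance.* Player 2 has $B=\lfloor(A-2)/2\rfloor\ge A/5$ positive actions, $B$ negative actions matched with them, and two or three *secret* actions. A *cell* is a profile $a_{-1}$ in which $a_2$ is not secret. Its sign $\chi\in\{\pm1\}$ is that of $a_2$. Exchanging $a_2$ with its match groups the cells into $N=BA^{m-2}$ pairs.

At each site, draw the following independently:

- a uniform sign $z$;
- a uniform secret action, called safe;
- for each pair, a uniform choice of one *live* cell, and a copy of $(x,\sigma)$.

Under inspection, set $\ell=\frac12-\Delta z\chi\sigma$ on live cells and $\ell=\frac12$ on other cells. Set $\ell=0$ if $a_2$ is safe and $\ell=1$ if it is another secret action. Then (I2) holds.

With probability $\alpha=8L^2/C\le1/2$, the policy $\rho$ inspects and picks a uniform pair. It then plays the live cell with probability $x$ and the other cell otherwise. With probability $1-\alpha$, it is uniform over joint actions in which player 1 passes. Then (I3) holds.

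Under $\pi^*$, player 1 is uniform over passing actions, player 2 is uniform over actions of sign $z$, and all others are uniform.

An inspected cell has probability at least $\alpha/(2L^2N)=4/(CN)$ under $\rho$, and at most $1/N$ under a unilateral deviation. A passing joint action has probability at least $1/(2A^m)$ under $\rho$, and at most $10/A^{m-1}$ under a deviation. No unilateral deviation combines inspection with a secret action. Hence $C_{\rm site}\le C/4$.

Condition (I1) holds at a site if the average over pairs of $\sigma\mathbf 1\{\text{the live cell has sign }z\}$ is at least $\gamma/4$. By (3), each term has mean $\gamma/2$. By Hoeffding's inequality and Lemma 1, Assumption 1 fails with probability at most
$$\zeta=HS\exp(-N\gamma^2/32).$$

*Step 3: the posterior.* Let $\mathcal E$ be the event that every pair at every site is inspected fewer than $L$ times in the data. We show that on $\mathcal E$,
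$$\tilde\ell(1,a_{-1})\ge v+g\quad\text{for all sites and all }a_{-1}.\tag{4}$$
Secret actions are never inspected in the data, so for them $\tilde\ell\ge1/2$. For cells, it suffices to prove (4) after also conditioning on which cells are live.

Fix a site. Suppose the live cell of a pair is inspected $j$ times and the other cell $j'$ times. The pair's likelihood is proportional to
$$x^j(1-x)^{j'}F(z\sigma),$$
where $F$ is the likelihood of the transitions from the live cell.

If $j=0$, then $F\equiv1$. If $j\ge1$, then (3) gives $\mathbb E[\sigma x^j(1-x)^{j'}]=0$. In that case the two values of $\sigma$ receive equal weight, and averaging over $(x,\sigma)$ gives a constant times $F(1)+F(-1)$. In both cases the averaged likelihood does not depend on $z$. Hence $z$ is uniform under the posterior.

If $j=0$, then $\sigma$ is independent of $z$ under the posterior, so $z\sigma$ has posterior mean zero. If $j\ge1$, then $z\sigma$ has posterior odds $F(1)/F(-1)$, whose logarithm is at most
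$$L\log\frac{1+2\Delta}{1-2\Delta}\le8\Delta L$$
in absolute value. The posterior mean of $z\sigma$ is then at most $4\Delta L=\gamma/8$ in absolute value. Thus $\tilde\ell\ge\frac12-\Delta\gamma/8=v+g$, proving (4).

Every policy has gap at most $pT^2$, because $\bot$ is reached with probability at most $pT$. Suppose that
$$\Pr(\mathcal E)\ge3/4\quad\text{and}\quad\zeta\le g/16.\tag{5}$$
By Lemma 2, the instances satisfying Assumption 1 contribute at least $(\frac3{16}-\frac1{16})pgT^2$ to the expected gap. One of them therefore has expected gap at least $pgT^2/8$.

*Step 4: part (a).* Let $c_2$ be a large absolute constant. If $N<c_2L^3$, the claim follows from Theorem 2, since action-level feedback is less informative than policy-level feedback. Otherwise $\zeta\le2^Le^{-c_2L/128}\le g/16$.

Take $p=16\varepsilon/(gT^2)$, which is at most $1/(5T)$ for small $c_1$. An episode inspects a given pair at a given site with probability at most $\theta=p\alpha/((S-2)N)$. For $n$ below the stated bound, $n\theta\le1/2$. Hence
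$$\Pr(\mathcal E^c)\le HSA^m(n\theta)^L\le1/4.$$
So (5) holds, and the expected gap is at least $2\varepsilon$.

*Step 5: part (b).* Take $L=2$ and $p=1/5$. Then $T=1$, $N=4^{m-2}$, $g$ is an absolute constant, and $\zeta\to0$ as $m\to\infty$. For $n\le2^{m-3}$ we have $\Pr(\mathcal E^c)\le n^2/(2N)\le1/8$. So (5) holds for large $m$, and we may take $\varepsilon_0=g/80$. ∎

**Remark 2.** The proofs of Theorems 2 and 6 bound $\tilde\ell(1,a_{-1})$ for every $a_{-1}$. Both theorems therefore hold when the learner may output a correlated Markov policy, that is, for coarse correlated equilibria.

**Remark 3.** For the parameters of Theorem 6(b), Theorem 5 needs only $O(m\log m)$ episodes. Logging one probability per step thus reduces the sample complexity exponentially.

### 5.2 Solution via the Empirical Distribution

We use $q_h=\widehat\mu_h$ and $b_t=M_t$.

**Theorem 7.** With action-level feedback, under Assumption 1, with probability at least $1-\delta$,
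$$\mathrm{Gap}(\pi^{\rm output})=O\bigg(\sqrt{\frac{H^3SCA_\Sigma\iota}n}+\frac{H^2SCK\iota}n\bigg).$$

The proof is in Appendix D. When all $A_i=A$ we have $K=A^{m-1}$, so the two terms match Theorems 2 and 6(a).

## 6 Conclusion

We determined the minimax sample complexity of offline general-sum Markov games, up to logarithmic factors, under three types of feedback. Unilateral coverage gives polynomial sample complexity if the behavior policy is known, is a product policy, or has its propensities logged. It does not do so from trajectories alone.

Some questions remain. With propensity-level feedback and fewer than logarithmically many players, our bounds can differ by a factor up to $H$. Our lower bounds assume equal numbers of actions. Finally, the results are statistical: Algorithm 1 searches over a grid of policies and takes exponential time.

## A Omitted Proof in Section 2

Write $D(q,\mu)=\sum(\sqrt q-\sqrt\mu)^2$. We use the elementary inequality
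$$\mu\le2q+2(\sqrt\mu-\sqrt q)^2.\tag{6}$$
The expectation $\mathbb E_q$ draws $(s,a)$ from $q$ and then $(r,s')$ from the true kernel.

The first lemma is the standard Hellinger bound for maximum likelihood.

**Lemma 3.** Let $\widehat q$ be computed from $n$ i.i.d. samples of $\mu$ and take values in a fixed finite set $\mathcal Q$ of distributions. Suppose its likelihood is always at least that of $\mu$. With probability at least $1-\delta'$,
$$D(\widehat q,\mu)\le\frac2n\log\frac{|\mathcal Q|}{\delta'}.$$

*Proof.* Fix $q\in\mathcal Q$ and apply Markov's inequality to the square root of the likelihood ratio. The ratio is at least 1 with probability at most $(\sum\sqrt{q\mu})^n\le e^{-nD(q,\mu)/2}$. Take a union bound. ∎

**Lemma 4.** Let $\kappa_c=\min\{\sqrt{\eta/c},1/c\}$. With probability at least $1-\delta/2$, for every test, player and candidate, both $\varphi=\psi(\lambda_cw_t\xi_h)$ and $\varphi=\kappa_c|w_t|$ satisfy
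$$\big|\widehat{\mathbb E}_h\varphi-\mathbb E_{q_h}\varphi\big|\le3\,\mathbb E_{q_h}\varphi^2+\eta.\tag{7}$$
On the same event, the policy-level, propensity-level and decentralized references satisfy $D(q_h,\mu_h)\le\eta$ for all $h$.

*Proof.* Since $|\xi_h|\le H$, we have $|\varphi|\le1$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ and Markov's inequality show that, for fixed $\varphi$ and independent samples,
$$|\widehat{\mathbb E}\varphi-\mathbb E\varphi|\le\mathbb E\varphi^2+y/n\tag{8}$$
with probability at least $1-2e^{-y}$. Here $\mathbb E$ averages over the laws of the samples.

For fixed $h$ and $q_h$, the function $\varphi$ is determined by its type and by $(i,\nu_h,u,c,V_h,V_{h+1})$. The number of choices is at most
$$2mn\,(1+1/\tau)^{SA_\Sigma}(1+2/\tau)^S(1+H/\tau)^{2S}=e^{O(SA_\Sigma\iota)}.$$

For the action-level reference, condition on the states and actions at step $h$. Then $q_h$ is fixed, the outcomes are independent, and the average law of the samples is that of $\mathbb E_{q_h}$. A union bound in (8) gives (7).

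Each other reference maximizes the likelihood over a family containing $\mu_h$. It is determined by the counts of the pairs $(s,a_i)$, so it takes at most $(n+1)^{SA_\Sigma}$ values. For large $c_0$, Lemma 3 gives $D:=D(q_h,\mu_h)\le\eta/8$. A union bound that includes all possible values of $q_h$ gives (8) under $\mu_h$ with $y/n\le\eta/2$.

Drop the index $h$. From $|\mu-q|\le2\sqrt q\,|\sqrt\mu-\sqrt q|+(\sqrt\mu-\sqrt q)^2$ and AM–GM,
$$|\mathbb E_\mu\varphi-\mathbb E_q\varphi|\le\mathbb E_q\varphi^2+2D.$$
From (6), $\mathbb E_\mu\varphi^2\le2\mathbb E_q\varphi^2+2D$. Together with (8), these prove (7).

In both cases we finish with a union bound over $h$, which needs no independence between steps. ∎

**Lemma 5.** Let $\pi$ be a product policy with $C(\pi)\le C$. There is $\tilde\pi\in\Pi$ with $\mathrm{Gap}(\tilde\pi)\le\mathrm{Gap}(\pi)+4/n$ and $C(\tilde\pi)\le3C$.

*Proof.* In each $\pi_{i,h}(\cdot|s)$, round all entries down to multiples of $\tau$, except for one largest entry, which receives the remainder. No entry grows by more than a factor $1+A_i^2\tau$.

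Hence the probability of any trajectory grows by at most a factor
$$e^{HA_\Sigma^2\tau}\le1+\frac2{nH}\le3,$$
and the same holds under any fixed unilateral deviation. This proves the coverage bound. It also bounds the total variation distance between the trajectory laws by $2/(nH)$, so each value changes by at most $2/n$. ∎

**Proof of Theorem 1.** Work on the event of Lemma 4. Fix a player $i$, a candidate $V$ and a test $t=(\nu,h,u,c)$, and let $f=\lambda_cw_t\xi_h$. Since $|f|\le1/48$, we have $3\psi(f)^2\le6f^2$. So (7) gives
$$\mathbb E_{q_h}f-12\,\mathbb E_{q_h}f^2-\eta\le\widehat{\mathbb E}_h\psi(f)\le\mathbb E_{q_h}f+\eta.\tag{9}$$
Let $e_h(s)=\mathbb E_\nu[\xi_h\mid s_h=s]$ be the Bellman residual. Because $\sum_{s,a}|q_hw_t-u\nu_h|=M_t\le b_t$,
$$\Big|\mathbb E_{q_h}[w_t\xi_h]-\sum_su(s)e_h(s)\Big|\le Hb_t.\tag{10}$$

*Step 1: the surrogate bounds the gap.* Let $V$ be player $i$'s true value function under $\nu$, rounded down to multiples of $\tau$. Then $|e_h|\le\tau$, so (9) and (10) imply (1) for every test of $\nu$. Thus $V$ is plausible, which gives $\underline V_i^\nu\le V_i^\nu\le\overline V_i^\nu+\tau$. The gap of any policy in $\Pi$ therefore exceeds its objective value in Algorithm 1 by at most $\tau$.

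*Step 2: plausible candidates have small residuals under covered policies.* Let $\nu$ be $\tilde\pi$ or a deterministic unilateral deviation from it, and let $V$ be plausible for $(i,\nu)$. Put $c=\lceil6C\rceil\le n$ and $\lambda=\lambda_c$, and let $b$ be the largest bonus of a relevant test. Define
$$x_h=\sum_sd_h^\nu(s)|e_h(s)|,\qquad y_h=\mathbb E_\nu\xi_h^2,\qquad X=\sum_hx_h.$$
Consider the relevant test with $u(s)=\operatorname{sign}(e_h(s))\,\tau\lfloor d_h^\nu(s)/\tau\rfloor$. It satisfies
$$\sum_su(s)e_h(s)\ge x_h-SH\tau,\qquad\mathbb E_{q_h}[w_t^2\xi_h^2]\le cy_h.$$
Combining these with (1), (9) and (10) gives
$$x_h\le2Hb+2SH\tau+12\lambda cy_h+2\eta/\lambda.\tag{11}$$

*Step 3: total variance.* We have
$$\xi_h^2=(r_i+V_{h+1}(s'))^2-V_h(s)^2-2V_h(s)\xi_h,$$
and $(r_i+V_{h+1}(s'))^2\le V_{h+1}(s')^2+2H$. Take expectations under $\nu$ and sum over $h$. The squares telescope, leaving
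$$\sum_hy_h\le2H^2+2HX.$$
Now sum (11) over $h$. Since $24\lambda cH\le1/2$, the term in $X$ on the right can be absorbed:
$$X\le4H^2b+\frac4n+48\lambda cH^2+\frac{4H\eta}\lambda=O\Big(H^2b+\sqrt{H^3C\eta}+H^2C\eta\Big).$$

*Step 4: conclusion.* Telescoping gives $V_i^\nu-V_1(s_1)=\sum_h\mathbb E_\nu\xi_h$, so $|V_i^\nu-V_1(s_1)|\le X$. The objective value of $\tilde\pi$ is therefore at most $\mathrm{Gap}(\tilde\pi)$ plus twice the bound on $X$.

The output has no larger objective value. Step 1 and Lemma 5 now give the theorem with an extra term $O(H^2C\eta)$. If $\sqrt{H^3C\eta}\le H$, then $H^2C\eta\le\sqrt{H^3C\eta}$. Otherwise the theorem is trivial, since every gap is at most $H$. ∎

In the remaining proofs we take $\pi=\pi^*$ and work on the event of Lemma 4. We may assume $C\le n/7$ and $HC\eta\le1$, since otherwise the claimed bounds are $\Omega(H)$.

## B Omitted Proof in Section 3

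**Proof of Theorem 3.** For a relevant test, Lemma 5 gives $d_h^\nu\le3C\mu_h\le\frac c2\mu_h$. By (6),
$$M_t\le\sum_{s,a}(d_h^\nu-cq_h)_+\le c\sum_{(s,a):\,d_h^\nu(s,a)>0}\big(\sqrt{\mu_h}-\sqrt{q_h}\big)^2.\tag{12}$$
By Lemma 4, this is at most $c\eta$. Hence $H^2b_t=O(H^2C\eta)=O(\sqrt{H^3C\eta})$, and Theorem 1 gives the claim. ∎

## C Omitted Proof in Section 4

**Proof of Theorem 5.** Every test satisfies $\mathbb E_{q_h}w_t^2\le c\|u\|_1\le c$. Applying (7) to $\kappa_c|w_t|$ gives
$$\Big|\widehat{\mathbb E}_h|w_t|-\mathbb E_{q_h}|w_t|\Big|\le3\kappa_cc+\eta/\kappa_c\le\omega_c.$$
Thus $M_t\le b_t\le M_t+2\omega_c$, and $b$ is a bonus term. On relevant tests, (12) gives $M_t\le c\eta$, so $b_t=O(\sqrt{C\eta})$. Theorem 1 bounds the gap by $O(H^2\sqrt{C\eta})$. ∎

## D Omitted Proof in Section 5

**Proof of Theorem 7.** For a step $h$, a player $i$ and a map $f$ from states to her actions, let $\mathcal T=\{(s,a):a_i=f(s)\}$. Then $|\mathcal T|\le SK$, and there are at most $HA_\Sigma^S$ choices of $(h,\mathcal T)$.

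Merge the complement of $\mathcal T$ into one symbol. On the resulting alphabet, the empirical distribution maximizes the likelihood and takes at most $(n+1)^{SK}$ values. By Lemma 3 and a union bound, with probability at least $1-\delta/2$,
$$\sum_{(s,a)\in\mathcal T}\big(\sqrt{\mu_h}-\sqrt{q_h}\big)^2=O(SK\iota/n)\quad\text{for all }(h,\mathcal T).$$

If $\nu$ is a deterministic unilateral deviation from $\tilde\pi$, then $d_h^\nu$ is supported on one such $\mathcal T$. By (12),
$$\sum_{s,a}(d_h^\nu-cq_h)_+=O(CSK\iota/n).$$
The occupancy $d_h^{\tilde\pi}$ is a mixture of the occupancies of player 1's deterministic deviations. The left side is convex in the occupancy, so the bound also holds for $\nu=\tilde\pi$.

Hence $b_t=O(CSK\iota/n)$ on all relevant tests, and Theorem 1 completes the proof. ∎
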